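\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\pt}{$\mathsf{PT}$}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\HP}{H_{PT}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title{Two-body embedding of many-spin non-Hermitian dynamics\\ and the minimal size of the central spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamics of $N$ free \pt\ symmetric spins can be embedded in a Hermitian system with one ancilla qubit, but Varma and Das found that the resulting Hamiltonian couples up to $N+1$ spins at once. We show that these interactions disappear if the qubit is replaced by a central spin with $N+1$ levels. Two-body couplings then reproduce the dynamics exactly and for all times, from an unentangled initial state and with the largest possible post-selection probability. The construction extends to arbitrary interacting seed Hamiltonians without spreading their interactions to further spins. We also prove converse bounds. If the free spins are treated identically, the input is unentangled and each term involves at most $k$ of the spins, the least number of ancilla levels lies between $(N+1)/k$ and $1+3\lceil N/(k+1)\rceil$. It equals $N+1$ for two-body couplings. A single ancilla qubit coupled symmetrically needs $k>N/9$, whatever the input. Even without any symmetry, the ancilla dimension and $k$ cannot both stay bounded as $N$ grows.
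\end{abstract}

\maketitle

\section{Introduction}

A non-Hermitian Hamiltonian with unbroken \pt\ symmetry has a real spectrum and is similar to a Hermitian one~\cite{Bender,Mosta}, yet the evolution it generates is not unitary. G\"unther and Samsonov~\cite{Gunther} showed how a closed system can nevertheless display such an evolution: one adds an ancilla qubit, evolves unitarily and post-selects on the ancilla. This embedding works in any finite dimension~\cite{Ueda,Kumar}. Versions of it have been realized with a nitrogen-vacancy centre~\cite{Wu} and with superconducting qubits~\cite{Dogra}. Its role in many-body physics is discussed in Refs.~\cite{Meden,Siskou}.

Varma and Das~\cite{VD} worked out the embedding for $N$ free \pt\ symmetric spin halves. They obtained a central spin model with all-to-all interactions of up to $N+1$ bodies. Their calculation concerns one recipe, and it leaves open whether the dynamics itself forces such interactions. Two ways of avoiding them are available. One can give each group of $k$ spins its own ancilla qubit, which requires an ancilla space of dimension $2^{\lceil N/k\rceil}$. Or one can use a linear combination of Hamiltonian simulations~\cite{An,Low}, Schr\"odingerization~\cite{Jin}, or the moment-matching dilations of Li~\cite{Li}, which contain both. These methods keep the couplings few-body and also cover complex spectra. However, their exact forms use an infinite-dimensional ancilla, and their finite truncations are approximations over a limited time.

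In this article we study how large the ancilla of an \emph{exact} few-body embedding has to be. Let $d$ be its dimension, and let each term of the Hamiltonian involve at most $k$ spins besides the ancilla. We construct embeddings with $k=1$ and $d=N+1$, and with $d=O(N/k)$ for every $k\le N$. Neither needs an entangled initial state. Among permutation symmetric embeddings with this property, we prove that the first is optimal and that the second is optimal up to a constant factor. We also obtain bounds when either restriction, or both, is dropped. We know of no earlier lower bound of this kind.

The rest of the article is arranged as follows. Section~\ref{sec:gen} fixes the definitions and gives the construction for an arbitrary interacting seed. It is applied to $N$ free spins in Sec.~\ref{sec:free} and written out for $N=2$ in Sec.~\ref{sec:two}. In Sec.~\ref{sec:trade} we trade ancilla levels for higher-order interactions. The lower bounds are derived in Sec.~\ref{sec:sym} for symmetric couplings and in Sec.~\ref{sec:nosym} for arbitrary ones. Section~\ref{sec:disc} collects the results and the remaining gaps.

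\section{Embedding with a finite ancilla}\label{sec:gen}

Let $\HP=ShS^{-1}$ act on $\mathcal H=(\mathbb C^2)^{\otimes N}$. Following Ref.~\cite{VD}, we call the Hermitian operator $h$ the seed. An \emph{embedding} consists of a time-independent Hermitian $H_T$ on $\mathbb C^d\otimes\mathcal H$, an ancilla state $\ket0$, a linear map $V:\mathcal H\to\mathbb C^d\otimes\mathcal H$ and a number $\kappa\ne0$ such that
\begin{equation}
\bra0\,e^{-iH_Tt}\,V=\kappa\,e^{-i\HP t}\qquad\text{for all }t .
\label{def}
\end{equation}
One prepares $V\ket\psi$, evolves, and post-selects the ancilla in $\ket0$. Equivalently,
\begin{equation}
\bra0\,H_T^m\,V=\kappa\,\HP^m\qquad(m=0,1,2,\dots).
\label{mom}
\end{equation}

We speak of a \emph{product} embedding if $V\ket\psi=\ket\chi\otimes\ket\psi$ for a fixed unit vector $\ket\chi$. An embedding is \emph{symmetric} if $H_T$ commutes with all permutations of the $N$ spins. It has \emph{order} $k\ge1$ if every block $\bra aH_T\ket{a'}$ is a linear combination of Pauli strings on at most $k$ spins. Thus order one means two-body couplings between the ancilla and single spins. The embedding of Ref.~\cite{VD} is symmetric, has $d=2$ and order $N$, and uses an entangled input.

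Product embeddings are singled out because an entangled input can hide much of the work. If $V$ copies the energy into an ancilla with one level per distinct eigenvalue, $H_T$ need not act on the spins at all.

We now construct a product embedding whenever
\begin{equation}
S=S_1S_2\cdots S_M,\qquad S_a=u_a\,(1-\Pi_a+r_a\Pi_a),\qquad 0<r_a<1,
\label{S}
\end{equation}
with unitaries $u_a$ and orthogonal projectors $\Pi_a$, which need not commute. By the polar decomposition, any non-unitary tensor product of invertible one-spin operators, each scaled to unit norm, has this form with $M\le N$.

The idea is to view $S$ as the value at $z=0$ of an analytic function that is unitary on $|z|=1$, and to let $z$ be the coordinate of the ancilla. Recovering non-unitary evolution from an analytic family of unitary ones is also the principle behind Refs.~\cite{An,Low}. The tools that keep our ancilla finite are classical: Blaschke--Potapov products, model spaces and truncated Toeplitz operators~\cite{Nagy,Sarason}. We derive the few facts that we need.

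Define
\begin{equation}
b_a(z)=\frac{z+r_a}{1+r_az},\qquad b=\prod_{a=1}^Mb_a,\qquad
U(z)=\prod_{a=1}^{M}u_a\big(1-\Pi_a+b_a(z)\Pi_a\big),
\end{equation}
with the factors of $U$ ordered as in Eq.~(\ref{S}). On the unit circle $|b_a|=1$, so $U$ is unitary there. Also $U(0)=S$. Let $\mathcal O$ be the space of rational functions without poles in $|z|\le1$, with $\langle f|g\rangle$ equal to the average of $\bar fg$ over the circle. The entries of both $U$ and $bU^{-1}$ lie in $\mathcal O$.

As the ancilla space we take
\begin{equation}
\mathcal A=\{\,g/\Delta:\ g\text{ a polynomial of degree}\le M\,\},\qquad \Delta(z)=\prod_a(1+r_az).
\end{equation}
It has dimension $M+1$ and contains the unit vectors $\ket0=1$ and $\ket\chi=b$. The mean value property gives $\langle0|f\rangle=f(0)$. Moreover, there is an orthogonal decomposition
\begin{equation}
\mathcal O=\mathcal A\oplus zb\,\mathcal O .
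\label{split}
\end{equation}
Indeed, on the circle $\overline{(g/\Delta)}\,zb=z\tilde g/\Delta$, where $\tilde g(z)=z^M\overline{g(1/\bar z)}$ is a polynomial. Multiplied by any element of $\mathcal O$, this is analytic in the disk and vanishes at the origin, so its average is zero. The subspace $zb\,\mathcal O$ is defined by $M+1$ vanishing conditions, so the two summands fill $\mathcal O$.

Let $\mathbb P$ be the orthogonal projection of functions on the circle onto $\mathcal A$. For $\Psi\in\mathcal A\otimes\mathcal H$, regarded as an $\mathcal H$-valued function of $z$, set
\begin{equation}
H_T\Psi=\mathbb P\,\big(UhU^{-1}\Psi\big).
\label{HT}
\end{equation}
This operator is Hermitian because $UhU^{-1}$ is Hermitian on the circle.

Consider the subspace $\mathcal M$ of those $\Psi\in\mathcal A\otimes\mathcal H$ for which $U^{-1}\Psi$ has no poles in the disk. For $\Psi\in\mathcal M$ the function $UhU^{-1}\Psi$ has none either. Hence, by Eq.~(\ref{split}),
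\begin{equation}
H_T\Psi=UhU^{-1}\Psi-zb\,\Xi,\qquad \Xi\in\mathcal O\otimes\mathcal H .
\end{equation}
Multiplying by $U^{-1}$, and recalling that $bU^{-1}$ has no poles, we see that $H_T\Psi\in\mathcal M$. Setting $z=0$ instead gives $\bra0H_T\Psi=\HP\bra0\Psi$. By iteration, $\bra0H_T^m\Psi=\HP^m\bra0\Psi$ on $\mathcal M$. Every product state $b(z)\ket\psi$ belongs to $\mathcal M$, and therefore
\begin{equation}
\bra0\,e^{-iH_Tt}\,\ket\chi=r_1r_2\cdots r_M\;e^{-i\HP t},\qquad d=M+1 .
\label{main}
\end{equation}
This is a product embedding, valid for every Hermitian seed.

Equation~(\ref{HT}) is linear in $h$ and does not increase the norm of any term. Suppose that $S$ is a product of one-spin operators, whose axes and strengths may vary from site to site. Then so is $U(z)$. Each term of the seed consequently becomes a term acting on \emph{the same spins} and on the ancilla. Hence any $k$-body seed, solvable or not, has an exact product embedding of order $k$ with $d\le N+1$. If $S$ is instead a circuit of few-spin factors, each term stays inside its light cone.

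The same $H_T$ also accepts entangled inputs of the kind used in Refs.~\cite{Gunther,Ueda,VD}. The entries of $U$ lie in $\mathcal A$, so $W\ket\phi=U(z)\ket\phi$ is an isometry into $\mathcal A\otimes\mathcal H$ with $H_TW=Wh$ and $\bra0W=S$. Thus $V=WS^{-1}$ satisfies Eq.~(\ref{def}), and each eigenstate of the seed gives one of $H_T$.

\section{Embedding of $N$ free spins in a two-body central spin model}\label{sec:free}

The model of Ref.~\cite{VD} has $h=\sum_i\sigma_i^x$ and $S=\bigotimes_ie^{\theta\,\mathbf n\cdot\boldsymbol\sigma_i}$. Each spin then has a Hamiltonian $H_1=(\mathbf a+i\mathbf a')\cdot\boldsymbol\sigma$ with real vectors $\mathbf a,\mathbf a'$. From $H_1^2=1$ we get $\mathbf a\cdot\mathbf a'=0$ and $|\mathbf a|^2-|\mathbf a'|^2=1$. We exclude the Hermitian case $\mathbf a'=0$. After a common rotation of the spins and a redefinition of $\theta$, we may take $\mathbf n=\hat z$ and $\theta>0$:
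\begin{equation}
\HP=\sum_{i=1}^N\big(\cosh2\theta\,\sigma_i^x+i\sinh2\theta\,\sigma_i^y\big)=rJ^-+r^{-1}J^+ .
\label{model}
\end{equation}
Here $J^\pm=\sum_i\sigma_i^\pm$ and $r=e^{-2\theta}$. We also write $s=\sqrt{1-r^2}$. From now on $\HP$ denotes this model. Up to a scalar, $S=r^{\hat n}$, where $\hat n$ counts the down spins.

In the construction of Sec.~\ref{sec:gen} we now have $M=N$, and every $b_a$ equals $\beta=(z+r)/(1+rz)$. An orthonormal basis of $\mathcal A$ is formed by $\ket0=1$ and
\begin{equation}
\ket j=\frac{sz}{1+rz}\,\beta^{\,j-1},\qquad j=1,\dots,N .
\end{equation}
The norms follow from a geometric series. Equation~(\ref{split}) with $M=j$ shows that $\ket j$ is orthogonal to all later vectors.

Next, $U\sigma_i^-U^{-1}=\beta\sigma_i^-$. Multiplication by $\beta$ sends $\ket0$ to $r\ket0+s\ket1$, sends $\ket j$ to $\ket{j+1}$ for $0<j<N$, and sends $\ket N$ into $zb\,\mathcal O$. Equation~(\ref{HT}) becomes
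\begin{equation}
H_T=\sum_{i=1}^N\big(F\otimes\sigma_i^-+F^\dagger\otimes\sigma_i^+\big),\qquad
F=\big(r\ket0+s\ket1\big)\bra0+\sum_{j=1}^{N-1}\ket{j+1}\bra j ,
\label{star}
\end{equation}
and the initial ancilla state is
\begin{equation}
\ket\chi=F^N\ket0=r^N\ket0+s\sum_{j=1}^Nr^{N-j}\ket j .
\end{equation}
Apart from its last column, $F$ is Egerv\'ary's power dilation of the number $r$~\cite{Eger}.

Equation~(\ref{star}) describes a central spin of size $N/2$ coupled to each bath spin with unit strength. The bath spins do not interact with one another. The non-Hermiticity enters only two matrix elements of $F$, and both stay bounded as $\theta\to\infty$.

By Eq.~(\ref{main}), $\kappa=r^N$, and no product embedding does better. Indeed, $e^{-i\pi\HP/2}=(-iH_1)^{\otimes N}$ has norm $r^{-N}$, while the left side of Eq.~(\ref{def}) has norm at most one. The success probability $|\kappa|^2\|e^{-i\HP t}\psi\|^2$ of the model (\ref{star}) is therefore maximal, for every state and time, among product embeddings of any order and any ancilla dimension.

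\section{Explicit form for $N=2$}\label{sec:two}

For two spins, the embedding of Ref.~\cite{VD} contains couplings between the bath spins and three-body terms. In Eq.~(\ref{star}) the central spin has three levels, and
\begin{equation}
H_T=\begin{pmatrix} r\,(J^++J^-)&sJ^+&0\\ sJ^-&0&J^+\\ 0&J^-&0\end{pmatrix},\qquad
\ket\chi=\begin{pmatrix}r^2\\ rs\\ s\end{pmatrix}.
\end{equation}
As a check, put $\ket{v_n}=F^n\ket0$, so that $\ket{v_2}=\ket\chi$. One has $F^\dagger\ket{v_2}=\ket{v_1}$ and $F^\dagger\ket{v_1}=\ket{v_0}$. The state $\ket\chi\ket{{\downarrow\downarrow}}$ therefore evolves into
\begin{equation}
\cos^2t\,\ket{v_2}\ket{{\downarrow\downarrow}}-i\sin t\cos t\,\ket{v_1}\big(\ket{{\uparrow\downarrow}}+\ket{{\downarrow\uparrow}}\big)-\sin^2t\,\ket{v_0}\ket{{\uparrow\uparrow}} .
\end{equation}
Since $\langle0|v_n\rangle=r^n$, post-selection leaves $r^2(\cos t\ket\downarrow-ir^{-1}\sin t\ket\uparrow)^{\otimes2}$, as required. At $t=\pi/2$ it succeeds with certainty.

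\section{Trading ancilla levels for higher-order interactions}\label{sec:trade}

We now show that for every $k\ge1$ there is a symmetric product embedding of order $k$ with
\begin{equation}
d=1+3\Big\lceil\frac N{k+1}\Big\rceil,\qquad \kappa=r^N .
\label{upper}
\end{equation}

We let the matrix $F$ depend on the magnetization. All ancilla vectors and matrices in this section are real. We look for a matrix polynomial $F(x)$ of degree at most $k-1$, unit vectors $\ket0$ and $\chi$, a vector $u$, and subspaces $B_0,\dots,B_N$ with $B_N=\{0\}$, such that:
\begin{enumerate}
\item[(i)] $F(x)\chi=r\chi$ and $F(x)^{\mathsf T}\chi=r^{-1}(\chi-s^2u)$ for all $x$;
\item[(ii)] $F(n)B_n\subseteq B_{n+1}$, $F(n)^{\mathsf T}B_{n+1}\subseteq B_n$ and $u\in B_n$ for $0\le n<N$;
\item[(iii)] $\ket0$ is orthogonal to every $B_n$, and $\langle0|\chi\rangle=r^N$.
\end{enumerate}
Condition (i) is an eigenvector relation with a boundary defect, like that in the truncated dilations of Ref.~\cite{Li}. Conditions (ii) and (iii) prevent the defect from ever reaching $\ket0$.

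To see that they suffice, let $P_n$ project onto $\hat n=n$ and set
\begin{equation}
H_T=\sum_nF(n)\otimes J^-P_n+\text{h.c.}
\end{equation}
Its blocks are combinations of $J^-\hat n^{\,j}$ with $j\le k-1$ and their adjoints, so $H_T$ is symmetric and has order $k$. The subspace $\mathcal E=\bigoplus_nB_n\otimes P_n\mathcal H$ is invariant by (ii), and $\bra0$ annihilates it by (iii). By (i) and (ii), $H_T(\chi\otimes\psi)-\chi\otimes\HP\psi\in\mathcal E$. Iterating gives Eq.~(\ref{mom}) with $\kappa=r^N$.

We build the solution in stages. For $N=0$, take a single level with $\ket0=\chi=u$ and $F=r$. Given a solution for $N$, we produce one for $N+L$, with $1\le L\le k+1$, by adding a three-dimensional space $E$. This will prove Eq.~(\ref{upper}). We note that evaluating $\chi^{\mathsf T}F\chi$ in two ways in (i) gives $u^{\mathsf T}\chi=1$.

Choose a unit vector $c\in E$, and a vector $e\in E$ with $|e|^2=1-r^{2L}$ and $c^{\mathsf T}e=s$. Choose orthogonal projectors $Q_0=0,\,Q_1,\dots,Q_L=1$ on $E$ with
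\begin{equation}
Q_ic=0,\qquad |Q_ie|^2=r^{2(L-i)}-r^{2L}\qquad(i<L).
\end{equation}
For $L\ge2$ we take $Q_{L-1}=1-cc^{\mathsf T}$, which gives the right value. The smaller values are obtained by projecting onto suitable lines in the plane $c^\perp$. The new data are
\begin{gather}
\chi'=r^L\chi+e,\qquad u'=c/s,\qquad F'(x)=F(x)+f(x)\,u^{\mathsf T}+G(x),\nonumber\\
B'_n=B_n\oplus E\quad(n\le N),\qquad B'_{N+i}=\ker Q_i\quad(0\le i\le L).
\end{gather}
Here $F(x)$ is extended by zero on $E$, the vector $f(x)$ lies in $E$, and $G(x)$ acts on $E$.

Condition (iii) is immediate, and so is $u'\in B'_n$ for $n<N+L$. The rest of (ii) holds for $n<N$ whatever $f$ and $G$ are, because $u\in B_n$. Condition (i) holds provided that, for all $x$,
\begin{equation}
r^Lf+Ge=re,\qquad f^{\mathsf T}e=r^{L-1}s^2,\qquad G^{\mathsf T}e=r^{-1}(e-sc).
\label{aff}
\end{equation}
Condition (ii) holds at $n=N+i$ provided that, at $x=N+i$,
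\begin{equation}
Q_{i+1}f=f,\qquad Q_{i+1}G=GQ_i .
\label{cut}
\end{equation}

For $L=1$ we have $e=sc$, and $f=sc$, $G=0$ solve these equations. For $L\ge2$ write $e_i=Q_ie$ and $g_i=e-e_i$. For $0\le i\le L-2$ define
\begin{equation}
f_i=r^{L-1}s^2\frac{e_{i+1}}{|e_{i+1}|^2},\qquad
G_i=\frac{e_{i+1}e_i^{\mathsf T}}{r|e_{i+1}|^2}+\frac{g_{i+1}(g_i-sc)^{\mathsf T}}{r|g_{i+1}|^2}.
\end{equation}
This pair obeys Eq.~(\ref{cut}) for the index $i$, and $G_ic=0$. It also obeys Eq.~(\ref{aff}), as one checks using
\begin{equation}
|e_i|^2+r^{2L}s^2=r^2|e_{i+1}|^2,\qquad |g_i|^2-s^2=r^2|g_{i+1}|^2 .
\end{equation}

Let $(f(x),G(x))$ be the Lagrange interpolant of these $L-1$ pairs at the nodes $x=N+i$. Its degree is at most $L-2\le k-1$. The Lagrange basis polynomials sum to one, so Eq.~(\ref{aff}) and $Gc=0$ hold for all $x$. The only remaining case of Eq.~(\ref{cut}) is $i=L-1$, and it says precisely that $Gc=0$. This completes the construction.

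\section{Minimal size of the central spin}\label{sec:sym}

We now prove that a symmetric embedding of order $k$ must satisfy
\begin{align}
kd&\ge N+1&&\text{if it is a product embedding},\label{low1}\\
3kd(d+1)&\ge2(N+2)&&\text{for arbitrary }V.\label{low2}
\end{align}
Nothing is assumed about the coupling strengths or the size of $\kappa$. Both bounds are trivial for $k>N$, so let $k\le N$.

We replace the total spin by abstract generators that carry no reference to $N$. Let $\mathcal U$ be the enveloping algebra generated by self-adjoint $X,Y,Z$ with $[X,Y]=2iZ$ and cyclic permutations. We use two standard facts~\cite{Dix}.

First, by the Poincar\'e--Birkhoff--Witt theorem, the monomials $X^aY^bZ^c$ form a basis. The top-degree part of $q\ne0$, read as a polynomial $\sym q$ in commuting real variables, obeys
\begin{equation}
\sym(qq')=\sym q\,\sym q',\qquad \sym(q^\dagger)=\overline{\sym q}.
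\end{equation}

Second, $\mathcal U$ is an Ore domain. It has a division ring of fractions $\mathcal D$, in which any finite set of elements has a common right denominator. The adjoint extends to $\mathcal D$, and $\sym$ extends to a multiplicative map from $\mathcal D\setminus\{0\}$ to the nonzero rational functions.

These facts imply that $v^\dagger v\ne0$ for every nonzero column $v\in\mathcal D^d$. After denominators are cleared, the symbol of $v^\dagger v$ is the sum of $|\sym v_a|^2$ over the entries of highest degree, and this cannot vanish.

Let $\pi$ be the representation $X\mapsto\sum_i\sigma_i^x$, and likewise for $Y$ and $Z$. For $a+b+c\le N$, the operator $\pi(X^aY^bZ^c)$ equals $a!\,b!\,c!$ times the sum of all Pauli strings with $a$, $b$ and $c$ factors of the three types, plus a symmetric combination of shorter strings. Hence, for $w\le N$, $\pi$ maps the elements of degree at most $w$ \emph{bijectively} onto the symmetric combinations of strings on at most $w$ spins. It follows that $H_T=\pi(T)$, where $T=T^\dagger$ is a $d\times d$ matrix over $\mathcal U$ with entries of degree at most $k$. Also $\HP=\pi(K)$, with $K=X\cosh2\theta+iY\sinh2\theta$.

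Consider the columns $c_m=T^m\ket0$. Let $p$ be the least integer for which $c_0,\dots,c_p$ are linearly dependent, with coefficients from $\mathcal D$ acting on the right. Then $1\le p\le d$. Taking adjoints, there is a relation
\begin{equation}
\sum_{m=0}^pq_m\bra0T^m=0 ,
\label{rel}
\end{equation}
and $q_p\ne0$ in every nontrivial relation of this form. We claim that every such relation has
\begin{equation}
q:=\sum_{m=0}^pq_mK^m\ne0 .
\label{key}
\end{equation}

To prove this, let $\mathcal C$ be the right span of $c_0,\dots,c_{p-1}$. It is invariant under $T$. The map $v\mapsto(c_m^\dagger v)_{m<p}$ from $\mathcal C$ to $\mathcal D^p$ is injective, because an element of its kernel has $v^\dagger v=0$. It is therefore bijective, and some $v\in\mathcal C$ has $c_m^\dagger v=K^m$ for all $m<p$. In particular $v\neq0$.

Suppose that $q=0$. Then Eq.~(\ref{rel}) gives $c_p^\dagger v=K^p$ as well. Thus $c_m^\dagger(Tv-vK)=0$ for all $m<p$, and so $Tv=vK$. The nonzero element $\eta=v^\dagger v$ then satisfies
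\begin{equation}
\eta K=v^\dagger Tv=K^\dagger\eta .
\end{equation}
Symbols commute, so $\sym K=\sym K^\dagger$. This is false for $\theta\ne0$, and Eq.~(\ref{key}) follows. We apply it in two cases.

\begin{itemize}
\item \underline{Product input:}

Suppose that $kd\le N$. For $m\le p$, the element $\bra0T^m\ket\chi-\kappa K^m$ has degree at most $N$. By Eq.~(\ref{mom}) it is annihilated by $\pi$, so it vanishes. Applying Eq.~(\ref{rel}) to $\ket\chi$ now gives $\kappa q=0$, contrary to Eq.~(\ref{key}). This proves Eq.~(\ref{low1}).

\item \underline{Arbitrary input:}

We find a relation of low degree by counting unknowns, as in Lipshitz's elimination argument~\cite{Lip}. Put $w=\frac32kp(p+1)-1$, and seek $q_m\in\mathcal U$ of degree at most $w-mk$. The $(p+1)\times d$ matrix with rows $\bra0T^m$ has rank $p$ over $\mathcal D$. It therefore suffices to impose Eq.~(\ref{rel}) in $p$ columns that span the others. These are $p\binom{w+3}3$ homogeneous linear equations over $\mathbb C$. The number of unknowns is larger:
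\begin{equation}
\sum_{m=0}^p\binom{w-mk+3}3>\binom{w+3}3\sum_{m=0}^p\Big(1-\frac{3mk}{w+1}\Big)=p\binom{w+3}3 .
\end{equation}
A nontrivial relation thus exists, and its $q$ is a nonzero element of degree at most $w$. Applying $\pi$ to Eq.~(\ref{rel}) and multiplying by $V$ on the right gives $\pi(q)=0$. Hence $w\ge N+1$, which proves Eq.~(\ref{low2}).
\end{itemize}

For $k=1$, Eq.~(\ref{low1}) shows that the model (\ref{star}) has the smallest possible central spin among symmetric product embeddings. For $d=2$, Eq.~(\ref{low2}) gives $k\ge(N+2)/9$. The extensive interaction order found in Ref.~\cite{VD} is therefore shared by every symmetric embedding with one ancilla qubit, for any choice of metric or encoding.

\section{Embeddings without permutation symmetry}\label{sec:nosym}

Treating the spins differently does not allow a fixed ancilla and a fixed order to suffice. We prove that
\begin{align}
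d&>N^{1/3}&&\text{for every product embedding of order one},\label{low3}\\
16\,d\sqrt k&>\ln N&&\text{for every embedding of order }k.\label{low4}
\end{align}

\subsection{Two-body couplings and product input}

Let $A_i$ be the Hermitian ancilla operator that multiplies $\sigma_i^y$ in $H_T$, and put $\gamma=i\sinh2\theta$. Compare the coefficients of $\sigma^y_{i_1}\cdots\sigma^y_{i_m}$ in Eq.~(\ref{mom}), for distinct sites. This gives
\begin{equation}
\frac1{m!}\sum_{\text{orderings}}\bra0A_{i_1}\cdots A_{i_m}\ket\chi=\kappa\gamma^m .
\label{ord}
\end{equation}

Tverberg's theorem~\cite{Tver} states that any $(l-1)(n+1)+1$ points of $\mathbb R^n$ can be split into $l$ groups whose convex hulls have a common point. It was used in a similar way to construct quantum codes in Ref.~\cite{KLV}. The $A_i$ are points of $\mathbb R^{d^2}$. If $N\ge d^3$, then $N\ge(d-1)(d^2+1)+1$, so there are $d$ disjoint groups of sites whose convex hulls share a Hermitian matrix $\bar A$.

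Average Eq.~(\ref{ord}) with the corresponding convex weights, taking $i_1$ from the first group, $i_2$ from the second, and so on. We get $\bra0\bar A^m\ket\chi=\kappa\gamma^m$ for $0\le m\le d$. By the Cayley--Hamilton theorem, the non-real number $\gamma$ is then an eigenvalue of $\bar A$. This contradiction proves Eq.~(\ref{low3}).

\subsection{Arbitrary order and arbitrary input}

The plan is to extract approximate metric operators from the embedding and to bound their non-locality from both sides. Rescale $V$ so that $\kappa=1$, and write $H=\HP$ and $D=2^N$.

For each spin, use an orthonormal basis whose first vector is an eigenvector of $H_1$. Label the product basis by bit strings $x$, with Hamming weight $|x|$. In this basis $H_1$ is triangular but not diagonal. Thus $H$ never increases $|x|$, while $H^\dagger$ is a diagonal operator plus a nonzero multiple $R$ of the collective raising operator. The kernel of $R$ contains one state per spin multiplet, so its dimension is $\binom N{\lfloor N/2\rfloor}\le D/\sqrt N$.

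For a set $I$ of strings, put $w(I)=\sum_{x\in I}|x|$. For a matrix $A$ on $\mathcal H$, define
\begin{equation}
\tau(A)=D^{-1}\max\{\,w(I)-w(J):\ \det A_{IJ}\ne0\,\},
\end{equation}
where $I$ and $J$ are equally large sets of rows and columns, possibly empty. This is a version of the McMillan degree of linear systems theory~\cite{Kailath}. The Cauchy--Binet formula gives $\tau(AA')\le\tau(A)+\tau(A')$. Jacobi's identity for complementary minors gives $\tau(A^{-1})=\tau(A)$. Clearly $\tau(H)=0$.

\begin{enumerate}
\item[(i)] \emph{An approximate metric has large $\tau$.} Let $\eta$ be invertible, with $\rank(\eta H-H^\dagger\eta)\le\rho D$. Then for every integer $p\ge0$,
\begin{equation}
2\tau(\eta)\ge p\,\big[1-p\,(\rho+N^{-1/2})\big].
\label{tlow}
\end{equation}

To see this, let $A=\eta H^p\eta^{-1}$. Then $\tau(A)\le2\tau(\eta)$, and a telescoping sum gives $\rank(A-H^{\dagger p})\le p\rho D$. Put $j=\rank R^p-\rank(A-H^{\dagger p})$, so that $j\ge D[1-p(\rho+N^{-1/2})]$. We may assume that $j>0$.

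Multiply the $(x,y)$ entry of each matrix by $\lambda^{|x|-|y|}$, which preserves ranks, and let $\lambda\to\infty$. The rescaled $H^{\dagger p}$ equals $\lambda^p(R^p+o(1))$. It therefore has $\rank R^p$ singular values bounded below by a positive constant times $\lambda^p$. By Weyl's inequalities, the rescaled $A$ has at least $j$ such singular values. Some $j\times j$ minor must then grow at least as fast as $\lambda^{pj}$. These minors equal $\lambda^{w(I)-w(J)}\det A_{IJ}$, so $D\tau(A)\ge pj$. This proves Eq.~(\ref{tlow}).

\item[(ii)] \emph{The embedding supplies approximate metrics.} Let $\mathcal K_m$ be the span of the vectors $H_T^n\ket{0,x}$ with $n<m$, and let $\Pi_m$ be the orthogonal projector onto it. Write $\dim\mathcal K_{m+1}-\dim\mathcal K_m=\delta_mD$. Then $\delta_0=1$ and $\sum_m\delta_m\le d$, and $\delta_m=0$ for large $m$.

For $m\ge1$ set $\eta_m=V^\dagger\Pi_mV$. Since $\bra0V=1$, we have $\eta_m\ge1$. The adjoint of Eq.~(\ref{mom}) gives $V^\dagger H_T\Pi_m=H^\dagger V^\dagger\Pi_m$, and therefore $\eta_mH-H^\dagger\eta_m=V^\dagger[\Pi_m,H_T]V$. Because $H_T\mathcal K_m\subseteq\mathcal K_{m+1}$,
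\begin{equation}
\rank(\eta_mH-H^\dagger\eta_m)\le2\delta_mD .
\label{rk}
\end{equation}

\item[(iii)] \emph{These metrics have small $\tau$.} Select a basis of $\mathcal K_m$ among the vectors $H_T^n\ket{0,x}$, with $\delta_nD$ of them for each $n<m$, and label it by the pairs $(n,x)$. Then $\eta_m=C^\dagger\Gamma^{-1}C$, where
\begin{equation}
\Gamma_{(n,x),(n',x')}=\bra{0,x}H_T^{n+n'}\ket{0,x'},\qquad C_{(n,x),y}=\bra xH^n\ket y .
\end{equation}
Let $C_J$ denote the columns of $C$ in $J$. The Schur complement formula gives
\begin{equation}
\det\begin{pmatrix}\Gamma&C_J\\ (C_I)^\dagger&0\end{pmatrix}=\pm\det\Gamma\,\det(\eta_m)_{IJ}.
\end{equation}
Label the added rows and columns by $(0,y)$. Since $H_T$ has order $k$, the entry in row $(n,x)$ and column $(n',x')$ of this matrix vanishes unless $|x|-|x'|\le k(n+n')$. Sum this inequality over the entries in one nonzero term of the determinant. The weights of the basis labels cancel between rows and columns, and we are left with
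\begin{equation}
\tau(\eta_m)\le2k\sum_{n<m}n\,\delta_n .
\label{tup}
\end{equation}

\item[(iv)] \emph{The two bounds force $d$ to be large.} Put $\Lambda_m=1+16k\sum_{n<m}n\delta_n$ and $\xi_m=2\delta_m+N^{-1/2}$. Combine Eqs.~(\ref{tlow}), (\ref{rk}) and (\ref{tup}), taking for $p$ an integer nearest to $1/(2\xi_m)$. The result is $\Lambda_m\ge1+\xi_m^{-1}-\xi_m$. Together with $\Lambda_m\ge1$, this gives $\xi_m\Lambda_m\ge1$.

Consequently $4\delta_m\Lambda_m\ge1$ whenever $\Lambda_m\le\sqrt N/2$. For such $m$, the quantity $\Phi_m=\Lambda_m+2m\sqrt k$ obeys
\begin{equation}
\Phi_{m+1}-\Phi_m=16km\,\delta_m+2\sqrt k\le8\sqrt k\,\delta_m\Phi_m .
\end{equation}
Since $\delta_m$ eventually vanishes, there is a first $m\ge1$ with $\Lambda_m>\sqrt N/2$. For this $m$,
\begin{equation}
\sqrt N<2\Phi_m\le2(1+2\sqrt k)\,e^{8\sqrt k\,(d-1)}\le e^{8d\sqrt k},
\end{equation}
which is Eq.~(\ref{low4}).
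\end{enumerate}

\section{Discussion and conclusion}\label{sec:disc}

The many-body interactions found by Varma and Das are the price of a small ancilla. With one symmetrically coupled qubit, interactions of order proportional to $N$ cannot be avoided. With $N+1$ levels, the two-body model (\ref{star}) is exact, needs no entangled input, and has the best post-selection probability of any product embedding. The same ancilla serves any interacting seed under a one-spin similarity transformation.

Between these limits, the least dimension of a symmetric product embedding of the free spins satisfies
\begin{equation}
\frac{N+1}k\le d_{\min}(N,k)\le\min\Big\{N+1,\ 1+3\Big\lceil\frac N{k+1}\Big\rceil\Big\}.
\end{equation}
If entangled inputs are allowed, the least number of ancilla qubits in a symmetric embedding of order $k\le N$ still lies between $\frac12\log_2(N/k)-O(1)$ and $\log_2(N/k)+O(1)$. One ancilla qubit per group of spins would need $\lceil N/k\rceil$ qubits.

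Some limitations should be kept in mind. We count the ancilla as one body. If it is stored in qubits, each coupling in Eq.~(\ref{star}) involves one bath spin and $\lceil\log_2(N+1)\rceil$ ancilla qubits. The optimal amplitude $\kappa=r^N$ is still exponentially small. We have bounded the coupling strengths in Secs.~\ref{sec:gen} and \ref{sec:free}, but not those of the interpolated models in Sec.~\ref{sec:trade}. Finally, the lower bounds concern exact, time-independent embeddings, and Eqs.~(\ref{low2}), (\ref{low3}) and (\ref{low4}) may not be sharp in $d$. Whether $kd$ must grow linearly with $N$ for every such embedding remains open.

\end{document}
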